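# Hilbert functions of linear orbits of plane curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aluffi and Faber computed the degree of the closure of the PGL(3)-orbit of an arbitrary plane curve. We refine their result, again for arbitrary complex curves. We give a closed formula for the whole equivariant Hilbert polynomial of a resolution of the orbit map. We also find, in every degree, the exact multiplicity of each representation of highest weight $\lambda$ with $\lambda_3\ge2$ in the coordinate ring of the normalized orbit closure. This range is sharp for our formula. For a general curve of degree at least 10 we determine the remaining multiplicities. Finally, we show that the data in these formulas determine neither the Hilbert polynomial of the orbit closure nor that of its normalization.

## §0. Introduction

The projective translates of a plane curve $C$ fill out an orbit in the space of all curves of the same degree. The main result of [A-F3] is an algorithm for the degree of its closure $\overline O$, in terms of the components, flexes and singularities of $C$. The degree records the leading term of a Hilbert function, and this function in turn records the dimensions of a sequence of representations of GL(3). How much of this finer information can be read from the curve?

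We study this question for arbitrary curves, which may be singular, reducible or nonreduced. Theorem 1.1 computes the Euler characteristic of every positive multiple of the hyperplane class on a resolution of the orbit map, as a character of GL(3). Its leading term recovers the degree. Theorem 1.2 passes from Euler characteristics to actual sections, for all highest weights with $\lambda_3\ge2$. Theorem 4.3 accounts for automorphisms of the curve. Theorem 5.1 treats the other weights for a general curve of degree $d\ge10$, and so gives the entire Hilbert function of the normalization of $\overline O$.

One would like a formula in the same data for the Hilbert polynomial of $\overline O$ itself, or at least of its normalization, valid for every curve. Theorem 5.3 shows that neither exists.

Earlier refinements of the degree concern equivariant Chow classes: see [L-P-T] for plane curves, especially quartics, and [D] for representations of GL(2). The K-classes of matrix orbit closures, which include ordered configurations of lines, are studied in [B-F]. Multiplicities in coordinate rings of orbit closures and their normalizations are a central concern of geometric complexity theory; see [B-I], [Hü], [I-K]. We know of no earlier formula for them covering arbitrary plane curves.

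Our approach owes much to Aluffi and Faber. Resolving the orbit map by blow-ups which follow a resolution of the curve is the method of [A-F1] and [A-F2]. The role of Newton polygons and truncated Puiseux series was discovered in [A-F3] and [A-F4]. Stacky weighted blow-ups were applied to orbit closures in [D]. The main new step is the vanishing theorem of §4.

Some questions remain. We do not know whether the multiplicities with $\lambda_3=1$ are determined by our data, and Theorem 5.1 leaves out the degrees $d\le9$.

## §1. The question, and the formula

We work over $\mathbb C$. Projective spaces parametrize lines, and *acyclic* means without higher cohomology.

Let $V,W$ be vector spaces of dimension 3, let $G=\mathrm{GL}(W)$, and let $C\subset\mathbb P(V)$ have equation $f$ of degree $d$. The orbit closure $\overline O$ is the closure of the image of
$$\mathbb P^8=\mathbb P\,\mathrm{Hom}(W,V)\dashrightarrow\mathbb P(S^dW^*),\qquad\sigma\mapsto f\circ\sigma .$$
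Let $\widetilde V\to\mathbb P^8$ be a nonsingular projective equivariant resolution of this map, and $h$ the pull-back of the hyperplane class of the target. Fix $k\ge1$ and put $n=kd$. The $G$-modules $H^i(\widetilde V,kh)$ do not depend on the resolution, and
$$R_k:=H^0(\widetilde V,kh)\subset H^0(\mathbb P^8,\mathcal O(n))=\bigoplus_{|\lambda|=n}S^\lambda W\otimes S^\lambda V^* .$$
We write $M_\lambda$ for the multiplicity of $S^\lambda W$ in $R_k$.

By Stein factorization, the sections of $\mathcal O(k)$ on the normalization $\widehat O$ of $\overline O$ are the invariants in $R_k$ of the component group of the stabilizer of $C$. So $R_k=H^0(\widehat O,\mathcal O(k))$ if the stabilizer is connected, for instance trivial. For other stabilizers see §4.3.

**Lattice points.** Let $s_\lambda$ be the character of $S^\lambda W$. For a condition $A$ on pairs of integers, put
$$\langle A\rangle=\sum s_{n-a-b}\,s_a\,s_b ,$$
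summed over the pairs with $a,b\ge0$, $a+b\le n$ which satisfy $A$. The coefficient of $s_\lambda$ in $\langle A\rangle$ is a sum of Kostka numbers. Set
$$\omega_e=\langle a+2b=e\rangle-\langle a+2b=e-1\rangle .$$

Let $P$ consist of the singular points of the support of $C$ and the flexes of its nonlinear components. Write $m_p$ for the multiplicity of $C$ at $p$, and $m_\ell\ge0$ for the multiplicity of a line $\ell$ as a component. A *flag of $C$* is a pair $(p,\ell)$ with $p\in P$ and $\ell$ in the tangent cone at $p$.

For each flag choose coordinates with $p=(1:0:0)$, $\ell=\{z=0\}$, and $y=0$ not in the tangent cone. Let $\operatorname{ord}_vf$ be the order of $f(1,y,z)$ for the weights $v=(v_1,v_2)$. Define the Newton region $N_{p,\ell}$ by the inequalities $v_1a+v_2b\ge\operatorname{ord}_vf$ for all $0\le v_1\le v_2$. Put
$$T_p=\langle a+b<km_p\rangle,\qquad T_\ell=\langle b<km_\ell\rangle,\qquad T_{p,\ell}=\langle(a,b)\notin kN_{p,\ell}\rangle .$$

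**Clusters.** The *roots* at a flag are the Puiseux series $\phi$ with $f(1,y,\phi(y))=0$ and $1<\operatorname{ord}\phi<\infty$. For $c>0$ write $\phi\sim_c\phi'$ if $\operatorname{ord}(\phi'/\phi-1)\ge c$.

Suppose that a set $B$ of roots is an equivalence class for some $c$. The values of $c$ for which it is one form an interval $c_0<c\le c_1$, with $c_1=\infty$ if $B$ has one element. Let $\iota$ be the number of conjugates of $B$ over $\mathbb C((y))$, and put
$$\alpha_B=\iota c_0/2,\qquad\beta_B=\iota c_1/2,\qquad S_B=\text{the number of roots in }B\text{, with multiplicity}.$$
We count these sets up to conjugation. Those with one element are the nonlinear branches $\mathfrak b$ of $C$ at points of $P$. The others will be called *clusters*; they correspond to edges of the Eggers–Wall tree [W].

Let $C_i$ be the nonlinear components of $C$, with multiplicities $m_i$ and geometric genera $g_i$. For $j\ge1$ put
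$$\chi_B(j)=\lceil j\beta_B\rceil-\lceil j\alpha_B\rceil,\qquad
\chi_i(j)=(1-g_i)(2j+1)-\sum_{\mathfrak b\subset C_i}\big(j+\lceil j\alpha_{\mathfrak b}\rceil\big).$$

**Theorem 1.1.** *For every plane curve and every $k\ge1$, the character of $\sum(-1)^iH^i(\widetilde V,kh)$ is*
$$\begin{aligned}\Xi_k={}&\langle\text{all}\rangle-\sum_{p\in P}T_p-\sum_{\ell\subset C}T_\ell-\sum_{\text{flags}}(T_{p,\ell}-T_p-T_\ell)\\
&-\sum_i\sum_{j=1}^{2km_i}\chi_i(j)\,\omega_{2km_i-j}-\sum_{\text{clusters}}\ \sum_{j=1}^{2kS_B}\chi_B(j)\,\omega_{2kS_B-j}.\end{aligned}$$

**Theorem 1.2.** *For every plane curve, every $k\ge1$, and every partition $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ of $kd$ with $\lambda_3\ge2$,*
$$M_\lambda=\text{the coefficient of }s_\lambda\text{ in }\quad\Xi_k+\sum_ig_i\,\omega_{2km_i}.\tag{$*$}$$
*Moreover, $S^\lambda W$ does not occur in $H^i(\widetilde V,kh)$ for $i\ge2$.*

Before the proofs, we look at some examples.

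**Example 1.1.** If the stabilizer is finite, the coefficient of $k^8/8!$ in the dimension of $\Xi_k$ is the *predegree* of [A-F3]: the degree of $\overline O$ times the order of the stabilizer. It is found by replacing lattice sums with integrals of $7!\,a^2b^2(d-a-b)^2$. Let $I(v_1,v_2)$ be this integral over the triangle with vertices $(0,0)$, $(v_2,0)$, $(0,v_1)$.

Take a quartic of genus 1 with a singular branch $z=y^2+y^{5/2}+\cdots$ and nine ordinary flexes. There is one cluster, with $S=2$, $\alpha=0$, $\beta=\frac14$, and the singular branch has $\alpha=\frac12$. The predegree is
$$\begin{aligned}&4^8-I(2,4)-9I(1,3)+\tfrac{21}2I(1,2)-\tfrac14I(2,4)\\&\qquad=65536-32768-36693+17472-8192=5355.\end{aligned}$$
This is the value $14280-5\cdot1785$ given by [A-F3, Example 5.4].

**Example 1.2.** For a smooth curve of degree $d\ge2$ and genus $g$, with flexes of contact orders $n_p$, the character in $(*)$ is
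$$\begin{aligned}\langle\text{all}\rangle&-\sum_p\langle a+2b\ge2k,\ a+n_pb<kn_p\rangle+(2g-2)\langle a+2b<2k\rangle\\&-\langle a+2b=2k-1\rangle+g\langle a+2b=2k\rangle.\end{aligned}$$
Let $C$ be a cubic. For $\lambda=(8,8,2)$ the multiplicity space consists of the sextics singular at the nine cusps of the dual curve. The formula gives $28-27+1=2$. It detects the Halphen pencil spanned by the dual curve and a double cubic.

For $\lambda=(4,4,1)$ the formula would give $10-9+1=2$. Here the multiplicity space consists of the cubics through the nine cusps. It has dimension 1, since a pencil of such cubics would have a member meeting the irreducible dual sextic at least 19 times. So Theorem 1.2 does not extend to $\lambda_3=1$.

## §2. A model of the orbit closure

### §2.1. Two tools

We take weighted blow-ups in the sense of stacks. If the center is cut out by coordinates $x_j$ of weights $w_j$, one substitutes $x_j=\varepsilon^{w_j}x_j'$ and divides the locus $x'\ne0$ by $\mathbb G_m$. The exceptional divisor $F$ of the blow-up $\pi$ has discrepancy $\sum w_j-1$. The Čech complex gives
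$$R\pi_*\mathcal O(-AF)=\mathcal I_A\qquad\text{for }A>-\textstyle\sum w_j,\tag{1}$$
where $\mathcal I_A$ is the ideal of functions of weight at least $A$.

Next let $\Pi=\mathbb P(W^*)$. Fix a nonzero $X\in W^*$, and let $t=(t_1,t_2)$ be coordinates on the affine plane $X=1$. The stabilizer of $[X]$ acts on this plane by affine transformations. Hence it acts on the pairs $(q,\eta)$, where
$$q(t)=u+w\cdot t-(\eta\cdot t)^2,\qquad w=(w_1,w_2),\quad\eta=(\eta_1,\eta_2).$$
Give $u,w$ weight 2 and $\eta$ weight 1. The part of weight $e$ of $\mathbb C[u,w,\eta]$ defines a homogeneous vector bundle $\mathcal W_e$ on $\Pi$.

**Lemma 2.1.** *For any integer $n\ge e$, the bundle $\mathcal W_e(n)$ is acyclic, and its sections have character $\omega_e$ (formed in degree $n$). In particular $\mathcal W_e$ is $(e+2)$-regular.*

*Proof.* Let $Y=y+\eta\cdot t$ and $Z$ be affine functions, and put $q=Z-Y^2$. The derivation with $\partial Y=1$, $\partial Z=2Y$ equals $\partial/\partial y$ in the coordinates $y,u,w,\eta$. This gives an exact sequence
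$$0\to\mathcal W_e\to\mathcal T_e\xrightarrow{\partial}\mathcal T_{e-1}\to0,\qquad\mathcal T_e=\bigoplus_{a+2b=e}S^aW\otimes S^bW\otimes\mathcal O(-a-b).$$
After twisting by $\mathcal O(n)$, the last two terms are acyclic. On their sections, $\partial$ is the raising operator of a principal $\mathfrak{sl}_2\subset\mathfrak{gl}(V)$ acting on $H^0(\mathbb P^8,\mathcal O(n))$, from weight $2(n-e)\ge0$ to weight $2(n-e)+2$. It is therefore surjective. ∎

### §2.2. Points, lines and Newton polygons

Write $\sigma=(X,Y,Z)$, a triple of linear forms on $W$. Let $\Delta\subset\mathbb P^8$ be the determinant hypersurface. Let $\Lambda_p\cong\Pi$ and $\Lambda_\ell\cong\mathbb P^5$ consist of the maps with image in $p$ and in $\ell$.

Blow up the $\Lambda_p$, $p\in P$, obtaining $V_1$ with exceptional divisors $E_p$. Then blow up the proper transforms $\widetilde\Lambda_\ell$ for the lines $\ell\subset C$; these are disjoint.

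For each flag, choose a regular subdivision of the cone spanned by $(1,1)$ and $(0,1)$ which contains the ray through $(1,\operatorname{ord}\phi)$ for every root $\phi$. Perform the corresponding monomial blow-ups over $E_p\cap\widetilde\Lambda_\ell$. Up to a torus bundle, each primitive ray $v$ corresponds to a substitution
$$Y=\varepsilon^{v_1}Y',\qquad Z=\varepsilon^{v_2}Z'.$$
The ray $(0,1)$ gives a divisor only if $\ell\subset C$. Call the resulting nonsingular variety $V_2$. Let $h_2$ be the class of the linear system after the exceptional divisors are removed with multiplicities $\operatorname{ord}_vf$.

On the exceptional locus, the residual form is obtained from an initial form of $f$. Its factors $Y'$, $Z'$, and those coming from lines of a tangent cone, do not vanish identically at any point where they occur. The other factors have the form
$$Z'^{v_1}X^{v_2-v_1}-cY'^{v_2},\qquad0<v_1<v_2,\quad c\ne0,$$
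and can vanish identically only if $Y'$ and $Z'$ are multiples of $X$. So the base locus on $V_2$ consists of:

- the rank-one maps with image in some $C_i\setminus P$;
- one copy of $\Pi$ for each conjugacy class of leading terms of roots.

### §2.3. Separating the roots

Take the root stack of order $N$ along the exceptional divisors containing these planes, with $N$ sufficiently divisible. Consider the plane belonging to a leading term $\zeta_0y^{v_2/v_1}$, and put $N'=Nv_1$. By homogeneity we may fix $X$. On a chart of the stack we have local coordinates $\tau,\zeta,\zeta',\eta$, with
$$Y=\tau^{N'}(1+\eta\cdot t),\qquad Z=\tau^{Nv_2}(\zeta+\zeta'\cdot t).$$
Write a root with this leading term as $\phi=y^{v_2/v_1}\varphi(\tau)$, where $y=\tau^{N'}$. By the choice of $N$, $\varphi$ is a series in $\tau^2$. Then $Z-\phi(Y)=\tau^{Nv_2}U_\phi$, where
$$U_\phi(t)=u_\phi+w_\phi\cdot t+(\eta\cdot t)^2(\gamma+\cdots),\qquad\gamma=-\tbinom{v_2/v_1}{2}\zeta_0\ne0.\tag{2}$$
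The dots lie in the ideal $(\tau,\eta\cdot t)$, and
$$u_\phi=\zeta-\varphi,\qquad w_\phi=\zeta'-\Big(\frac{v_2}{v_1}\varphi+\frac{\tau}{N'}\frac{d\varphi}{d\tau}\Big)\eta .$$
In particular
$$u_\phi-u_{\phi'}=\varphi'-\varphi,\qquad w_\phi-w_{\phi'}\in(\varphi-\varphi')\,\eta .\tag{3}$$
Every other Puiseux factor of $f$ becomes a power of $\tau$ times a unit. Thus the residual form is a unit times $\prod U_\phi$, taken with multiplicities.

The coefficients of $U_\phi$ generate the ideal $J_\phi=(u_\phi,w_\phi)+(\eta)^2$. This ideal is independent of the coordinates: up to a unit, $U_\phi$ is the pull-back under evaluation of the equation of a smooth branch, on the corresponding root stack over a blow-up of $\mathbb P(V)$.

At a point of $C_i\setminus P$, take a local equation $z=\phi(y)$ and put $Y=y+\eta\cdot t$. Since $\phi''\ne0$, the series $Z-\phi(Y)$ again has the form (2). In both cases the proper transform of $\Delta$ has equation
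$$\delta=\eta_1w_2-\eta_2w_1 .$$

A *node* $\nu$ of level $r\ge1$ is a class for $\sim_c$ with $c=2r/N'$, taken up to conjugation. Let $S_\nu$ be its number of roots, with multiplicity. The tangent line meets these roots with total order at least $v_2S_\nu$, counting conjugates, so
$$2S_\nu\le d,\qquad\text{and of course}\quad2m_i\le d.$$
Choose $\rho\ge1$ such that every class of level $\rho$ consists of one root. We perform a weighted blow-up for each node of level $1,\dots,\rho$, in order of level.

At level 1 the center is $\tau=u_\phi=w_\phi=\eta=0$, with weight 2 for $u_\phi,w_\phi$ and weight 1 for $\tau,\eta$. If $\mathfrak m$ is the ideal of the center, the filtration is $\mathcal I_A=\sum_{2i+j\ge A}J_\phi^i\mathfrak m^j$. By (3) it does not depend on $\phi$, so the blow-up is globally defined and equivariant.

Each $J_\phi$ has order 2 along the exceptional divisor, and its residual ideal is trivial outside the chart of $\tau$. In that chart we replace $u_\phi,w_\phi,\eta$ by $u_\phi/\tau^2,\ w_\phi/\tau^2,\ \eta/\tau$. Then (2) and (3) persist, with $(\varphi-\varphi')/\tau^2$ in place of $\varphi-\varphi'$. The new centers correspond to the nodes of level 2, and we continue.

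At each node, the leading forms $q_\phi$ of $-U_\phi/\gamma$ identify the graded algebra of the filtration with $\bigoplus\tau^a\mathcal W_e$. Two of the $q_\phi$ differ by a constant multiple of $\tau^2$, which is nonzero exactly when the roots separate at the next level.

After level $\rho$ the base locus is a disjoint union of smooth stacks $\mathcal C_i\times\Pi$. Here $\mathcal C_i$ is the normalization of $C_i$, with an orbifold point of order $N'/\iota$ at each branch $\mathfrak b$. We blow up these loci, with weight 2 for $u,w$ and weight 1 for $\eta$.

Call the result $\mathcal V$, the last exceptional divisors $E_i$, and put $E=\sum E_i$. Let $F_\nu$ and $F_\nu^*$ be the proper and total transforms of the divisor of a node. Thus $F_\nu^*$ is the sum of $F_\nu$ and the divisors of all descendants of $\nu$. Let $\widetilde\Delta$ be the proper transform of $\Delta$, and $D$ its reduced total transform.

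**Proposition 2.2.** *The orbit map is a morphism on $\mathcal V$, with*
$$h=h_2-\sum2S_\nu F_\nu^*-\sum2m_iE_i,$$
*and $H^i(\mathcal V,kh)=H^i(\widetilde V,kh)$. The pair $(\mathcal V,D)$ is log canonical, and*
$$K_{\mathcal V}+D=-2\widetilde\Delta-E-\sum r(\nu)F_\nu ,$$
*where $r(\nu)$ is the level of $\nu$.*

*Proof.* All the $J_\phi$ have become invertible. Dividing each $U_\phi$ by a generator gives series which are nonzero at every point, so their product is nonzero too. This proves the first claim. The coarse space of $\mathcal V$ is projective with quotient, hence rational, singularities, which gives the second.

Each of our substitutions multiplies the determinant by a monomial in the new variables $\varepsilon$. So, locally in the smooth topology, $D$ is a union of coordinate hyperplanes and at most one quadric cone $\delta=0$ in four further variables. Such a pair is log canonical.

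We have $K_{\mathbb P^8}=-3\Delta$. The divisor of a ray $v$ has discrepancy $3(v_1+v_2)-1$, and $\Delta$ has order $v_1+v_2$ along it. Hence $K+D=-2\widetilde\Delta$ on $V_2$, and taking roots preserves this. At a node the weights add up to 9, the boundary $\tau\delta$ has weight 4, and $\delta$ has weight 3. By induction the new divisor has coefficient $(9-4)-6-(r-1)=-r$. For $E_i$ the coefficient is $(8-3)-6=-1$. ∎

## §3. Contributions to the Euler characteristic

We now follow the Euler characteristic through the construction. Taking roots does not change it.

### §3.1. Points, lines and flags

**Proposition 3.1.** *The character $\chi(V_2,kh_2)$ is the first line of the formula for $\Xi_k$.*

*Proof.* The conormal bundle of $\Lambda_p$ is $(W\oplus W)\otimes\mathcal O(-1)$. So by (1), imposing order $km_p$ along $E_p$ subtracts $T_p$ from $\langle\text{all}\rangle$.

The morphism $V_2\to V_1$ is locally toric. Near $E_p\cap\widetilde\Lambda_\ell$, take as coordinates an equation $\varepsilon$ of $E_p$ and the three coefficients of $Z'=Z/\varepsilon$. The lattice point $(a,b)$ corresponds to the monomials $\varepsilon^{a+b}Z'^{\,b}$. Our subdivision refines the normal fan of $N_{p,\ell}$, so $kh_2$ is relatively generated. By toric vanishing it has no higher direct images. Its direct image is spanned by the monomials with $(a,b)\in kN_{p,\ell}$.

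Impose first order $km_\ell$ along $\widetilde\Lambda_\ell$, for $\ell\subset C$. With $H$ the hyperplane class of $\mathbb P^8$, the graded pieces removed are
$$S^bW\otimes\mathcal O_{\widetilde\Lambda_\ell}\Big((n-b)H-\sum_{p\in P\cap\ell}(km_p-b)E_p\Big),\qquad b<km_\ell .$$
Their total character is $T_\ell-\sum_{p\in P\cap\ell}\langle a+b<km_p,\ b<km_\ell\rangle$.

What remains to be removed at a flag is indexed by the $(a,b)\notin kN_{p,\ell}$ with $a+b\ge km_p$ and $b\ge km_\ell$. These points satisfy $a\ge0$, because $f$ has a term of degree $m_p$ in $y,z$. They satisfy $a+b<n$, because $f$ has a term $y^{a_0}z^{m_\ell}$ of degree at most $d$. The corresponding piece is $S^bW\otimes\mathcal O(n-a-b,a)$ on $E_p\cap\widetilde\Lambda_\ell=\Pi\times\Pi$, with character $s_{n-a-b}s_as_b$. Adding up gives the statement. ∎

### §3.2. Nodes

**Proposition 3.2.** *A node of level $r$, with $S$ roots and $\iota$ conjugates, lowers the Euler characteristic by*
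$$\sum_{j=1}^{2kS}\Big(\Big\lceil\frac{j\iota r}{N'}\Big\rceil-\Big\lceil\frac{j\iota(r-1)}{N'}\Big\rceil\Big)\,\omega_{2kS-j}.$$

*Proof.* By (1) we remove the pieces $\tau^a\mathcal W_e(n)$ with $0\le a<j:=2kS-e$. Only those invariant under the stabilizer of the center contribute.

This group is cyclic of order $N'/\iota$. It acts with weight 1 on $\tau$, weight $-(r-1)$ on the current coordinate $\eta$, and weight $-2(r-1)$ on $q$ modulo $\tau^2$. The residual form is an invariant section of the current line bundle, with leading term $q^S$ modulo $\tau$. So a local generator of that bundle has weight $2S(r-1)$, and the piece has weight $a+j(r-1)$.

We must therefore count the multiples of $N'/\iota$ in $[\,j(r-1),jr)$. Lemma 2.1 gives the result. ∎

### §3.3. Nonlinear components

**Proposition 3.3.** *The blow-up of $\mathcal C_i\times\Pi$ lowers the Euler characteristic by*
$$\sum_{j=1}^{2km_i}\Big((1-g_i)(2j+1)-\sum_{\mathfrak b\subset C_i}\big(j+\lceil j\iota\rho/N'\rceil\big)\Big)\,\omega_{2km_i-j}.$$

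*Proof.* A change of coordinates multiplies the leading form of $\eta$ by a unit on $\mathcal C_i$. It multiplies $q$ by a unit as well, and comparison of quadratic terms shows that this is the square of the first. So the piece of weight $e$ of the graded algebra is $\Theta^e\boxtimes\mathcal W_e$, for a line bundle $\Theta$ on $\mathcal C_i$.

Away from $P$, the bundle $\Theta$ is the canonical bundle, generated by $dy$. At a branch $\mathfrak b$ it is generated by $\tau^{-\rho}dy/y$.

The leading term of the residual form is a nowhere vanishing multiple of $q^{m_i}$. Hence the current line bundle restricts to $\Theta^{-2m_i}\boxtimes\mathcal O(d)$. By (1) we remove $\Theta^{-j}\boxtimes\mathcal W_{2km_i-j}(n)$ for $1\le j\le2km_i$. The direct image of $\Theta^{-j}$ on the coarse curve is the bundle of $-jK-\sum(j+\lceil j\iota\rho/N'\rceil)\mathfrak b$. Apply Riemann–Roch. ∎

### §3.4. Proof of Theorem 1.1

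The nodes with a given set of roots $B$ have consecutive levels, so their contributions telescope. Since $c=2r/N'$, a cluster gives the coefficient $\chi_B(j)$. A branch gives $\lceil j\iota\rho/N'\rceil-\lceil j\alpha_{\mathfrak b}\rceil$, and these terms combine with Proposition 3.3 to give $\chi_i(j)$. ∎

## §4. Vanishing, and exact multiplicities

### §4.1. A vanishing theorem

**Proposition 4.1.** *The line bundle $kh-2\widetilde\Delta-E$ is acyclic.*

*Proof.* For an integer function $z$ on the nodes, put
$$L(z)=kh-2\widetilde\Delta-E-\sum z(\nu)F_\nu .$$
We first show that $L(r)=K_{\mathcal V}+D+kh$ is acyclic. The Kawamata–Viehweg theorem [K-M-M, 1-2-5 and 1-2-6] says that a $\mathbb Q$-Cartier Weil divisor $M$ on a projective klt pair $(V',B')$ is acyclic if $M-K_{V'}-B'$ is nef and big.

Subtract from $D$ a small multiple $\epsilon$ of the total transform of $\Delta$. This gives a klt boundary $D_\epsilon$, and $L(r)-K_{\mathcal V}-D_\epsilon=kh+3\epsilon H$ is nef and big. On the coarse space $V'$, write $L(r)$ and $K_{\mathcal V}+D_\epsilon$ as the pull-backs of $\mathbb Q$-divisors $L$ and $K_{V'}+B_0$. Along a divisor with stabilizer of order $N$, the coefficient of $B_0$ is at least $1-1/N$. So $B_0\ge\{L\}$, and the theorem applies with $M=\lfloor L\rfloor$ and $B'=B_0-\{L\}$.

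We now lower $z$ from $r$ to 0. Put $z_j=\max(r-j,0)$. Pass from $z_{j-1}$ to $z_j$ one node at a time, treating higher levels first. Just after $z$ has been lowered at $\nu$, its value at $\nu$ equals its value at the parent (taken as 0 at level 1), and is one less than its value at each child. It suffices to prove the following.

**Claim.** *For such $z$, the restriction $L(z)|_{F_\nu}$ is acyclic.*

We may work on a chart, since taking invariants of the finite stabilizer is exact. Then $F_\nu$ is obtained from a weighted projective bundle over $\Pi$, with coordinates $\tau,u,w,\eta$, by weighted blow-ups along disjoint sections $q_j=\eta=0$ in the chart $\tau=1$. There is one section for each class at the next level. If that class has $S_j$ roots, then $\sum S_j=S_\nu$. At level $\rho$ there is a single section, and its exceptional divisor is cut out by $E$.

The determinant has weight 3 at every center. So $L(z)|_{F_\nu}$ consists of forms of weight $A=2kS_\nu-6$, vanishing to order $A_j=2kS_j-5$ along the sections. By (1), up to a character of $G$, its derived image on $\Pi$ is the Taylor expansion complex
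$$\bigoplus_{e\le A}\mathcal W_e(n-6)\longrightarrow\bigoplus_j\bigoplus_{e<A_j}\mathcal W_e^{(j)}(n-6).$$
Here $\mathcal W_e^{(j)}$ is formed with $q_j$, and the source may be split using any one of the $q_j$. Since $A\le n-6$, both terms are acyclic by Lemma 2.1. We must show that the map is onto on global sections.

Let $J=\{j:A_j>0\}$. If $J$ has at most one element, the map is a split surjection. Otherwise fix $i\in J$ and $e<A_i$, and put $c=\sum_{j\in J\setminus i}(kS_j-2)$. Then
$$e+2c\le A-4\le n-10 .$$
By regularity, the sections of $\mathcal W_e^{(i)}(n-6)$ are spanned by products of a section of $\mathcal W_e^{(i)}(n-6-2c)$ with $c$ factors $X(v)X(v')$, where $v,v'\in W$.

Let $Q_j=X^2q_j$ be the homogenized quadratic form. For each $j\in J\setminus i$, replace $kS_j-2$ of these factors by the polarizations $Q_j(v,v')$. The result has weight at most $e+2c\le A$. It vanishes to order at least $2kS_j-4\ge A_j$ along the $j$-th section. Since $Q_j-Q_i$ is a nonzero multiple of $X^2$, its leading term along the $i$-th section is a nonzero multiple of the original product. Descending induction on $e$ proves surjectivity. ∎

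### §4.2. Proof of Theorem 1.2

**Lemma 4.2.** *Every constituent $S^\lambda W$ of $H^i(\widetilde\Delta,\,kh-c\widetilde\Delta)$ has $\lambda_3\le c$.*

*Proof.* By its local equation, $\widetilde\Delta$ has rational singularities. We may therefore replace it by an equivariant resolution on which $\sigma\mapsto\ker\sigma$ is a morphism to $\mathbb P(W)$.

Fix a line $W_1\subset W$, and let $\mathbb G_m$ scale $W_1$ and fix a complement. It acts trivially on the rank-two maps with kernel $W_1$, which are dense in the fiber over $W_1$. It acts there on the line bundle with weight $c$. Hence it acts with weight $c$ on the cohomology of the fiber.

The direct images on $\mathbb P(W)$ are thus filtered by bundles $S^\kappa(W/W_1)\otimes W_1^{\otimes c}$. By Bott's theorem, $\lambda+(2,1,0)$ is a rearrangement of $(\kappa_1+2,\kappa_2+1,c)$. ∎

By the lemma, the constituents with $\lambda_3\ge2$ are the same in $H^i(\mathcal V,kh)$ and in $H^i(\mathcal V,kh-2\widetilde\Delta)$. For $i\ge1$, Proposition 4.1 identifies the latter with $H^i(E,kh-2\widetilde\Delta)$.

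By (1) and the proof of Proposition 3.3, the derived image of this bundle on the center $\mathcal C_i\times\Pi$ is
$$\mathcal O_{\mathcal C_i}\boxtimes\big({\det}^2\otimes\mathcal W_{2km_i-6}(n-6)\big).$$
The second factor is acyclic. The part of $s_as_bs_c$ with $\lambda_3\ge2$ is $\det^2s_{a-2}s_{b-2}s_{c-2}$, where $s_a=0$ for $a<0$. So the sections of the second factor form the part of $\omega_{2km_i}$ with $\lambda_3\ge2$.

In this range of weights, therefore, $H^1(\mathcal V,kh)$ has character $\sum g_i\omega_{2km_i}$, and the higher groups vanish. Theorem 1.1 now gives $(*)$. ∎

### §4.3. Automorphisms

Let $\Gamma\subset\mathrm{PGL}(V)$ be a finite group preserving $C$. It acts on forms of degree $kd$ through lifts which fix $f$. One can choose $\Gamma$ to meet every component of the stabilizer, and then $H^0(\widehat O,\mathcal O(k))=R_k^\Gamma$. So the next statement gives the multiplicities with $\lambda_3\ge2$ for the normalized orbit closure of every curve.

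**Theorem 4.3.** *Theorems 1.1 and 1.2 hold for characters of $\Gamma\times G$. Here $\Gamma$ permutes the terms of the formulas and acts trivially on the $\omega_e$, and the stabilizer of each term acts as follows.*

- *The terms $\langle\text{all}\rangle$, $T_p$, $T_\ell$, $T_{p,\ell}$ are $H^0(\mathbb P^8,\mathcal O(n))$ and its quotients with the indicated monomial bases.*
- *The term $\chi_i(j)$ is the Euler characteristic of $-jK-\sum(j+\lceil j\alpha_{\mathfrak b}\rceil)\mathfrak b$ on the normalization of $C_i$, and $g_i$ is $H^1(\mathcal O)$ on that curve.*
- *The term $\chi_B(j)$ is $\sum\psi^a$ over the integers $j\alpha_B\le a<j\beta_B$, for a faithful character $\psi$ of the stabilizer $\Gamma_B$. Its invariants are thus counted by the multiples of $|\Gamma_B|$ in this interval.*

*Proof.* Choose the subdivisions in §2 invariantly, so that $\Gamma$ acts on $\mathcal V$. The identifications in §§3.1, 3.3 and 4.2 are then equivariant.

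At a node, the stabilizer of the center in $[\mathcal V/\Gamma]$ is an extension of $\Gamma_B$ by the cyclic group of §3.2. Let $\vartheta$ be its character on $\tau$. The leading term of $dy/y$ is invariant, and the $U_\phi$ are permuted up to units. So the weights found in §3.2 are now exponents of $\vartheta$.

An element with $\vartheta=1$ acts trivially on the cotangent space, hence is the identity. Thus $\vartheta$ is faithful, and the count in §3.2 gives the stated sum with $\psi=\vartheta^{N'/\iota}$. For a branch, $\psi$ is the character of its cotangent line, so the cancellation in §3.4 is equivariant too. ∎

## §5. Smooth curves, and the remaining weights

### §5.1. General curves

Write $M(a,k)$ for $M_{(kd-a,a,0)}$, and put $e_d=2(d-1)(d-5)$.

**Theorem 5.1.** *Let $C$ be a general curve of degree $d\ge10$. Then $(*)$ holds for every $\lambda$ other than the weights $(kd-a,a,0)$ with $a\le k+2$. These are determined by*
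$$M(0,k)=1,\qquad M(1,k)=0,\qquad M(3,1)=e_d,$$
$$M(a,a-2)=M(a,a-3)+e_d+1\qquad(a\ge4),$$
$$M(a,a-1)=M(a,a-2),\qquad M(a,k)=M(a,a-2)+1\qquad(k\ge a\ge2),$$
*where $M(2,0)=0$.*

We begin with some remarks valid for any smooth curve of degree $d\ge4$. Let $\Omega$ be the cotangent bundle of $\mathbb P(V)$ and $\mu=(\lambda_2,\lambda_3)$. Dividing by $f^k$ identifies the highest weight vectors of weight $\lambda$ with $H^0(S^\mu\Omega(kC))$.

Near a point of contact order $n_p\ge2$, with $u=z-\phi(y)$, the base ideal of the orbit map is the monomial ideal
$$I=(u,w)+(\eta)^2(y,\eta)^{n_p-2}.$$
So the derived image of $kh$ on $\mathbb P^8$ is $\overline{I^k}(n)$, the bar denoting integral closure. Reading off the Newton polyhedron gives $M_\lambda=h^0(\mathcal F_k)$. Here $\mathcal F_k\subset S^\mu\Omega(kC)$ is spanned along $C$ by the monomials
$$y^iu^{-s}du^jdy^l\quad\text{with}\quad s\le k,\quad l\ge2t,\quad i+l\ge n_pt,\qquad t:=s-j .$$
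The $du^jdy^l$, with $j+l=|\mu|$ and $\mu_2\le l\le\mu_1$, denote the weight basis of $S^\mu\Omega$.

Fix $\mu$, and put $r=|\mu|-k$. The vector bundle $\mathcal G_k=\mathcal F_k/\mathcal F_{k-1}$ on $C$ is filtered by $l$, with line bundle quotients
$$lK_C+t\,C|_C-\sum_p\max(n_pt-l,0)\,p,\qquad t=l-r,\quad\mu_2\le l\le\min(\mu_1,2r).\tag{4}$$
Those with $l=2t$ are trivialized by a power of the Hessian.

By Bott's theorem, $S^a\Omega(m)$ has $H^1$ only if $a-1\le m\le2a-2$, and $H^2$ only if $m\le a-3$. Its Euler characteristic is $\frac12(a+1)(m-2a+1)(m-a+2)$. In particular
$$H^1(C,S^a\Omega(m)|_C)=0\quad\text{if }m\ge2a-1\text{ and }m\ge d+a-2.\tag{5}$$

We shall use two further facts.

**(i)** *If $r=1$ and $\mu_2\le1$, every section of $\mathcal G_k$ maps to zero in the trivial quotient $l=2$.* Indeed, $\mathcal G_k$ is a subsheaf of $S^2\Omega(d)|_C$ or of $\Omega(2d-3)|_C$. Sections of these bundles lift to the plane, so their images in $\mathcal O_C(3d-6)$ lie in the Jacobian ideal of $f$. The Hessian does not, as it generates the socle of the Jacobian ring.

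**(ii)** *The last line of Theorem 5.1 holds.* For $\mu=(a,0)$ and $r=1$, the bundle $\mathcal G_k$ has no sections, by (i) and $H^0(\Omega|_C)=0$. For $r<0$ it is zero. For $r=0$ it is $\mathcal O_C$, generated by $(du/u)^a$. This generator lifts for $a=2,3$, by means of the Hessian and the cubic covariant of the restriction of $f\circ\sigma$ to a line. Products of these give a lift for every $a\ge2$.

**Lemma 5.2.** *On a general curve of degree $d\ge10$, evaluation on the tangent directions at the flexes imposes independent conditions on $H^0(S^5\Omega(2d))$.*

*Proof.* On the variety of point-line flags, let $\xi$ be the line bundle with direct image $\Omega$. The flexes are the reduced zero scheme of the section defined by $f$ in a rank 3 bundle $\mathcal P$ of 2-jets along lines. Its graded pieces are $\xi^i(d)$, $0\le i\le2$.

Twist the Koszul resolution of their ideal by $\xi^5(2d)$. The first term is filtered by $\xi^3(d),\xi^4(d),\xi^5(d)$, and is acyclic. The second is filtered by $\xi^2,\xi^3,\xi^4$, and the third is $\xi^2(-d)$. Pushing the last map down to the plane, it suffices to prove that
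$$\theta_f:S^2\Omega(-d)\to\mathcal E$$
is onto on $H^2$. Here $\mathcal E$ is filtered by $S^2\Omega,S^3\Omega,S^4\Omega$, and $\theta_f$ is multiplication by the 2-jet of $f$. We have $h^2(\mathcal E)=0+10+35=45$.

By Serre duality we must show that $\psi\circ\theta_f\ne0$ for every nonzero $\psi$ in the 45-dimensional space $\mathrm{Hom}(\mathcal E,\mathcal O(-3))$. The images of all the $\theta_f$ generate $\mathcal E$. So for fixed $\psi$, the map $f\mapsto\psi\circ\theta_f$ is a nonzero differential operator of order at most 2.

At a point where a scalar component of this operator has nonzero symbol, that component maps $d$-jets onto $(d-2)$-jets. Its rank on forms of degree $d$ is therefore at least $\binom d2\ge45$. The kernels, as $\psi$ runs over $\mathbb P^{44}$, cannot contain a general $f$. ∎

*Proof of Theorem 5.1.* All flexes of $C$ are ordinary. Let $\mathcal F_k'\subset\mathcal F_k$ and $\mathcal G_k'\subset\mathcal G_k$ be defined by the strict inequality $l>2t$. Then $\mathcal F_k/\mathcal F_k'=\mathcal O_C^{\,c_k}$, with one summand for each monomial $u^{-s}du^jdy^l$ having $l=2t$. The map $\mathcal O_C^{\,c_{k-1}}\to\mathcal O_C^{\,c_k}$ is a split inclusion.

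Filter $\mathcal O/\overline{I^k}$ by degree in $(w,\eta)$. A type $\mu$ occurs only if $\mu_1+3\mu_2<3k$, and then $(kd-|\mu|,\mu)$ is dominant. By Bott's theorem on $\Pi$, the coefficient of $s_\lambda$ in $\Xi_k$ is therefore $\chi(\mathcal F_k)$. In the same way its coefficient in $\omega_{2k}$ is $c_k$. So $(*)$ reads
$$h^0(\mathcal F_k)=\chi(\mathcal F_k)+gc_k,$$
and it holds whenever $\mathcal F_k'$ is acyclic.

If $\mathcal F_{k-1}'$ is acyclic, then $H^1(\mathcal F_{k-1})\to H^1(\mathcal F_k)$ is injective, and hence
$$h^0(\mathcal F_k)=h^0(\mathcal F_{k-1})+h^0(\mathcal G_k).\tag{6}$$

By Theorem 1.2 we may assume $\mu_2\le1$. For $\mu=(0,0)$ and $(1,0)$ the sheaves are $\mathcal O$ and $\Omega(\log C)$, and $\mu=(2,0)$ is covered by (ii). In the other cases put $k_0=\mu_2+\lfloor\mu_1/3\rfloor$. For $k\le k_0$ we have $\mathcal F_k'=S^\mu\Omega(kd)$. This is acyclic whenever $\lambda$ is a partition, and also for $k=k_0$.

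For $k>k_0$ and $r\ge1$, put $t_0=\lfloor r/2\rfloor$. The pieces (4) with $t\le t_0$ form the subbundle
$$S^{r+t_0-\mu_2}\Omega\big(t_0d+\mu_2(d-3)\big)\big|_C\subset\mathcal G_k' .$$
The other pieces of $\mathcal G_k'$ are positive multiples of $K_C+\sum p$, and have no $H^1$. By (5), $\mathcal G_k'$ is acyclic if $\mu_2=1$ and $r\ge2$, or if $\mu_2=0$ and $r\ge4$. For $\mu_2=0$ and $r=3$, it is the kernel of the evaluation of $S^5\Omega(2d)|_C$ at the flexes, and is acyclic by (5) and Lemma 5.2. By induction on $k$, the sheaf $\mathcal F_k'$ is acyclic in all these cases.

Let $\mu_2=1$, $r=1$ and $k>k_0$. Then $\mathcal G_k$ is an extension of $\mathcal O_C$ by $K_C$, and (i) gives $h^0(\mathcal G_k)=g=\chi(\mathcal G_k)+g$. So $(*)$ persists by (6). For $r\le0$ we have $\mathcal G_k=0$.

Finally let $\mu=(a,0)$, with $a\ge4$ and $r=2$. Then $\mathcal G_k$ is independent of $a$. It is an extension of $\mathcal O_C$ by $S^3\Omega(d)|_C$, and the latter has $e_d$ sections. The generator of $\mathcal O_C$ lifts: for $a=4$, the fourth transvectant of the restriction of $f\circ\sigma$ to a line has leading term a nonzero multiple of $\eta_1^4$. So $h^0(\mathcal G_k)=e_d+1$, and (6) and (ii) complete the proof. ∎

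### §5.2. What the data do not determine

**Theorem 5.3.** *(a) For every $d\ge7$ there are two smooth curves of degree $d$, with trivial stabilizers and the same number of flexes of each order, whose normalized orbit closures have different Hilbert polynomials. The multiplicity $M(3,k)$ differs for every $k\ge1$.*

*(b) There are two configurations of eight lines, with trivial stabilizers and the same incidences, whose orbit closures have different Hilbert polynomials.*

*Proof.* (a) Let $C$ have equation $A(x,y)+z^4B(x,y,z)$, with $A,B$ general. It has $d$ flexes of order 4 on $z=0$, whose tangents pass through $(0:0:1)$. Off this line, $B$ can prescribe any 3-jet. A dimension count shows that $C$ is smooth and that its other flexes are ordinary. An automorphism must fix $z=0$ pointwise and fix $(0:0:1)$, so it is trivial for general $B$.

For $\mu=(3,0)$ and $k=1$, ordinary flexes impose no condition. Each flex of order 4 imposes one condition on $H^0(S^3\Omega(d))$, which is the space of forms of bidegree $(d-6,3)$ on the flag variety. Our $d$ flags lie on a rational curve on which this bundle has degree $d-3$. So they impose at most $d-2$ conditions.

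The curves near $C$ which keep $d$ flexes of order 4 form a locus of codimension at most $d$. Those for which the points stay collinear and the tangents concurrent have an equation of the same shape, and form a locus of codimension $3d-7>d$. So we can deform $C$, keeping its flex orders, to a curve $C'$ for which one of these two properties fails.

The $d$ flags of $C'$ impose three conditions in bidegree $(1,0)$ or in bidegree $(0,1)$. Both linear systems separate these flags. Hence each further factor raises the number of conditions by at least one, until it reaches $d$. In bidegree $(d-6,3)$ there are thus at least $d-1$ conditions.

So $M(3,1)$ is larger for $C$ than for $C'$, and by (ii) the same holds for every $M(3,k)$. The sheaves $\mathcal F_k$ vary flatly in the deformation. For very general $C'$, semicontinuity gives $M_\lambda(C)\ge M_\lambda(C')$ for all $\lambda$. Therefore $\dim R_k(C)>\dim R_k(C')$ for every $k\ge1$.

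(b) Take four lines through each of two points $p,p'$. Choose them generally, subject to the two cross-ratios being equal; the stabilizer is then trivial. Deform this configuration $C_0$ in a one-parameter family $C_t$ in which only the second cross-ratio varies. The models $V_2$ form a smooth family. Its image $\mathcal X$ in the family of projective spaces is flat over the parameter curve.

Suppose the Hilbert polynomial of the orbit closure were constant. Then the special fiber of $\mathcal X$ would be reduced. Let $\Sigma$ be the 7-dimensional orbit, in that fiber, of the union of the four lines through $p$ with a general quadruple line. A reduced fiber is Cohen–Macaulay in codimension one, so $\mathcal X$ would be Cohen–Macaulay at a general point of $\Sigma$.

The preimage of such a point is finite, and lies in the open orbits of the divisors over $p$ and $p'$, meeting both. Indeed, the other boundary divisors give stars, triangles, or curves with a triple line. The orbit maps are injective off the boundary, and for $t\ne0$ these two open orbits have disjoint images.

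The germ of $\mathcal X$ is therefore a union of two pieces meeting only along $\Sigma$, which has codimension 2. This contradicts Hartshorne's theorem that a Cohen–Macaulay germ is connected in codimension one [Ha]. ∎
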